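\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\pf}{\partial_\varphi}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Resonances at every threshold of a twisted tube]{Resonances at every threshold of a perturbed periodically twisted tube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet Laplacian in a periodically twisted tube subject to a bending and an extra twisting of size $\delta$. Bruneau, Miranda, Parra and Popoff proved that exactly one resonance emerges from the bottom of the spectrum. We treat every threshold, with no assumption on the band functions. If the bands meet the threshold with orders $n_j$, whose least common multiple is $N$, the resolvent extends to an $N$-sheeted cover and has exactly $N\sum_j\lfloor n_j^2/4\rfloor/n_j$ poles near the threshold. For a generic deformation we find the leading term of each pole. Their distances to the threshold are of order $\delta^{n_j/(n_j-1-2r)}$, $0\le r<\lfloor n_j/2\rfloor$. We show that every order $n_j$ occurs for some smooth cross section. We also settle the question, left open by those authors, of the sign of the second order term for an extra twist of mean zero: both signs occur in every non-circular periodically twisted tube.
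\end{abstract}

\maketitle

\section{Introduction}

A periodically twisted tube is swept out by a planar domain $\omega$ that moves along a line while turning at a constant rate $\beta$. We deform such a tube by giving its axis a curvature $\delta\kappa$ and a torsion $\delta\tau$, and by changing the rate of rotation to $\beta+\delta\varepsilon$. The functions $\kappa,\tau,\varepsilon$ decay exponentially and $\delta$ is small. Let $H_\delta$ be the Dirichlet Laplacian of the deformed tube. The operator $H_0$ is fibered over the longitudinal momentum, and the critical values of its band functions are called thresholds. The lowest one, $\cE_1$, is a non-degenerate minimum of the first band \cite{BKRS}. For $\beta\ne0$ the bands are not explicit.

Exner and Kova\v r\'ik \cite{EK} showed that slowing down the twist creates eigenvalues below $\cE_1$. Bruneau, Miranda, Parra and Popoff \cite[Theorem 1]{BMPP} continued the resolvent of $H_\delta$ near $\cE_1$ in the variable $k=\sqrt{z-\cE_1}$. They found exactly one pole, $k(\delta)=i\mu_1\delta+O(\delta^2)$, and computed $\mu_1$. Above $\cE_1$ they treated the simple thresholds of the straight tube $\beta=0$, continuing \cite{BMP}. For $\beta\neq0$ they indicated an upper bound for the number of poles at certain non-degenerate minima \cite[Remark 3]{BMPP}. Borisov, Zezyulin and Znojil \cite{BZZ} later handled thresholds of any multiplicity under abstract small perturbations. Their reference operator has separated variables, so its bands are parabolas and the case $\beta\ne0$ is not covered.

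Four questions remain.
\begin{itemize}
\item How many resonances emerge from an arbitrary threshold when $\beta\neq 0$?
\item Where are they located?
\item How degenerate can a threshold of a twisted tube be?
\item If $\kappa=0$ and $\mu_1=0$, is the pole near $\cE_1$ an eigenvalue? This is asked in \cite[Section 7.1]{BMPP}.
\end{itemize}
Theorems \ref{T1}--\ref{T4} answer them in this order. The first two allow minima, maxima and inflection points of any order, band crossings, and several critical points at the same energy. They need no smoothness of $\partial\omega$, $\kappa$, $\tau$ or $\varepsilon$.

As in \cite{BMPP}, we separate a singular part of finite rank from the free resolvent and reduce the problem to a determinant. See \cite{GK} for an earlier abstract study of resonances at a branching point, and \cite{Naz} for a classification of thresholds in waveguides. At a degenerate threshold the singular part contains several powers of $k$, and we diagonalize it by Gaussian elimination on a Hankel matrix. A hierarchy of weak coupling scales of this kind is known for the negative eigenvalues of $(-\Delta)^l+\delta V$ from the work of Arazy and Zelenko \cite{AZ}. Two ingredients are specific to twisted tubes. One is a positivity property, valid at every threshold, which shows that our non-degeneracy condition on the deformation is generic. The other is the construction of thresholds of any order from highly multiple eigenvalues of the square. It uses transversality in the manner of Arnold and Colin de Verdi\`ere \cite{CdV}. Stationary points of order three and four are familiar in photonics \cite{FV}, but we know of no earlier example for a twisted tube.

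Section \ref{S2} contains the definitions and Section \ref{S3} the statements. In Section \ref{S4} we continue the resolvents and prove Theorem \ref{T1}. Sections \ref{S5}, \ref{S6} and \ref{S7} contain the proofs of the other three theorems. Section \ref{S8} discusses particular cases, and the Appendix contains a computation on the square.

\section{The deformed tube and its thresholds}\label{S2}

\subsection{The Hamiltonian}
Let $\omega\subset\R^2$ be bounded, open and connected, with coordinates $t=(t_2,t_3)$. We call $\omega$ \emph{non-circular} if it does not coincide, up to a null set, with a set invariant under the rotations about the origin. Let $\beta\in\R$, and let $\kappa,\tau,\varepsilon$ be real measurable functions such that, for some $\alpha>0$,
\begin{equation}\label{decay}
|\kappa(s)|+|\tau(s)|+|\varepsilon(s)|\le Ce^{-\alpha|s|}.
\end{equation}
Put $\xi=\varepsilon-\tau$, $\pf=t_3\partial_2-t_2\partial_3$,\footnote{This sign is the one given by the metric of the tube. The opposite one is written in \cite{BMPP}. Our arguments apply to both.} $\theta_\delta(s)=\beta s+\delta\int_{-\infty}^s\varepsilon$, and
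\[
h_\delta=1-\delta\kappa\,(t_2\cos\theta_\delta+t_3\sin\theta_\delta),\qquad D=\partial_s-\beta\pf .
\]
In the tube coordinates of \cite[Section 2]{BMPP} the volume element is $h_\delta\,ds\,dt$, and the Dirichlet form is
\[
Q_\delta(v,u)=\int_{\R\times\omega}h_\delta\,\nabla_t\bar v\cdot\nabla_tu+h_\delta^{-1}\,(D-\delta\xi\pf)\bar v\;(D-\delta\xi\pf)u ,
\qquad u,v\in\cV:=H^1_0(\R\times\omega).
\]
Forms and scalar products are antilinear in the first variable. We regard $P_\delta(z)=Q_\delta-zh_\delta$ as an operator from $\cV$ to its antidual $\cV^*$. After multiplication by $h_\delta^{1/2}$, the Laplacian becomes the self-adjoint operator $H_\delta$ in $L^2(\R\times\omega)$ given by
\[
(H_\delta-z)^{-1}=h_\delta^{1/2}P_\delta(z)^{-1}h_\delta^{1/2}.
\]

\subsection{Channels of the reference operator}
The Fourier transform in $s$ decomposes $H_0$ into the operators $\gh(p)$, $p\in\R$, defined by the forms
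\[
\|\nabla f\|^2+\|D_pf\|^2,\qquad D_p=ip-\beta\pf,\qquad f\in H^1_0(\omega).
\]
They form a self-adjoint analytic family of type (B) with compact resolvent, and $\gh(p)\ge p^2/(1+\beta^2\sup_\omega|t|^2)$. By the Rellich--Kato theorem \cite[VII.3.9 and VII.4.22]{Kato}, there is an orthonormal basis of eigenfunctions which, together with the eigenvalues, are analytic in $p\in\R$. Every eigenvalue branch tends to infinity with $|p|$, so none is constant.

Fix $E\in\R$. A \emph{channel} at energy $E$ consists of a branch $(\lambda_j,\Psi_j)$ and a point $p_j\in\R$ with $\lambda_j(p_j)=E$. There are finitely many channels. Write $\psi_j=\Psi_j(p_j)$ and
\[
\lambda_j(p)=E+c_j(p-p_j)^{n_j}+O\big((p-p_j)^{n_j+1}\big),\qquad c_j\neq0,\quad\sigma_j=\operatorname{sign}c_j .
\]
We call $n_j$ the \emph{order} of the channel. The channel is \emph{critical} if $n_j\ge2$, and $E$ is a \emph{threshold} if it has a critical channel. The thresholds form a discrete set. By complex conjugation, the channels at $p$ and at $-p$ have the same orders. Set
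\begin{equation}\label{NM}
N=\operatorname{lcm}_j\,n_j,\qquad M=N\sum_j\frac{\lfloor n_j^2/4\rfloor}{n_j},
\end{equation}
with $N=1$ if there is no channel.

\subsection{Resonances}
Let $\eta(s)=e^{-\alpha\langle s\rangle/3}$, where $\langle s\rangle=(1+s^2)^{1/2}$. For small $k$ in the sector $0<\arg k<\pi/N$, consider the operator
\[
R_\delta(k)=\eta\,(H_\delta-E-k^N)^{-1}\eta\quad\text{in }L^2(\R\times\omega).
\]
The poles of its meromorphic extension are the \emph{resonances}. The \emph{multiplicity} of a pole $k_0$ of an operator-valued function $R$ is the dimension of the space of principal parts at $k_0$ of the functions $R(k)f(k)$, with $f$ holomorphic near $k_0$. For a simple pole this is the rank of the residue, as in \cite{BMPP}. Resonances are always counted with multiplicity.

\section{Main results}\label{S3}

\begin{theorem}\label{T1}
Assume \eqref{decay}. Let $\beta,E\in\R$ be arbitrary, and let $\cD$ be a sufficiently small disc centered at $0$. There is $\delta_0>0$ such that, for $0\le\delta\le\delta_0$, the function $R_\delta$ extends meromorphically to $\cD$ and has exactly $M$ poles there, with $M$ given by \eqref{NM}. The poles tend to $0$ as $\delta\to0$ and are given by convergent Puiseux series in $\delta$.
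\end{theorem}

To locate the poles we need some notation. Near $p_j$ there is an analytic change of variable $p=p_j(x)$ with $p_j(0)=p_j$, $p_j'(0)>0$ and $\lambda_j(p_j(x))=E+\sigma_jx^{n_j}$. Define functions $u_{j,r}(s,t)$ by
\begin{equation}\label{ujr}
p_j'(x)^{1/2}\,e^{ip_j(x)s}\,\Psi_j(p_j(x))=\sum_{r\ge0}u_{j,r}\,x^r .
\end{equation}
They have the form
\begin{equation}\label{lead}
u_{j,r}=e^{ip_js}\big(c_{j,r}\,s^r\psi_j+\text{terms of lower degree in }s\big),\qquad c_{j,r}\ne0 .
\end{equation}
For a channel of order $n$ and sign $\sigma$, put
\begin{equation}\label{hankel}
\cZ=\{\zeta:\ \sigma\zeta^n=1,\ 0\le\arg\zeta<\pi\},\qquad I_l=\frac in\sum_{\zeta\in\cZ}\zeta^{l+1},\qquad\Delta_r=\det(I_{a+b})_{0\le a,b<r},
\end{equation}
with $\Delta_0=1$. Lemma \ref{Lhankel} shows that $\Delta_r\neq0$ for $r\le\lfloor n/2\rfloor$. Let $\cI$ be the set of pairs $\nu=(j,r)$ with $0\le r<\lfloor n_j/2\rfloor$. For $\nu\in\cI$, using the determinants of the channel $j$, set
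\[
\gamma_\nu=\frac{\Delta_{r+1}}{\Delta_r},\qquad m_\nu=\frac{N(n_j-1-2r)}{n_j}.
\]
The $m_\nu$ are positive integers, and $\sum_\nu m_\nu=M$.

The derivative of the form $P_\delta(E)$ at $\delta=0$ is
\begin{equation}\label{b}
b(v,u)=-\int_{\R\times\omega}\kappa\vartheta\big(\nabla_t\bar v\cdot\nabla_tu-D\bar v\,Du-E\bar vu\big)+\xi\big(\pf\bar v\,Du+D\bar v\,\pf u\big),
\end{equation}
where $\vartheta=t_2\cos\beta s+t_3\sin\beta s$. Let $B$ be the Hermitian matrix $(b(u_\nu,u_{\nu'}))_{\nu,\nu'\in\cI}$. Denote by $m^{(1)}>m^{(2)}>\cdots$ the distinct values of $m_\nu$, and put
\[
\cI_l=\{\nu:m_\nu=m^{(l)}\},\qquad\Gamma_l=\diag(\gamma_\nu)_{\nu\in\cI_l}.
\]
Let $B_l$ be the principal submatrix of $B$ indexed by $\cI_1\cup\dots\cup\cI_l$. Put $C_1=B_1$. If $l\ge2$ and $B_{l-1}$ is invertible, let $C_l$ be the Schur complement of $B_{l-1}$ in $B_l$.

\begin{theorem}\label{T2}
Let $E$ be a threshold. As $\delta\downarrow0$ the following hold.
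\begin{enumerate}
\item[(i)] All resonances are $O(\delta^{1/m^{(1)}})$. If $l=1$, or if $B_{l-1}$ is invertible, the resonances of exact order $\delta^{1/m^{(l)}}$ are
\[
k=\delta^{1/m^{(l)}}\big(y+o(1)\big),
\]
where $y$ runs with multiplicity over the non-zero roots of $\det\big(y^{m^{(l)}}+\Gamma_lC_l\big)$.
\item[(ii)] All the matrices $B_l$ are invertible if and only if, for every $l$, there are $m^{(l)}|\cI_l|$ resonances of exact order $\delta^{1/m^{(l)}}$. In that case {\rm(i)} describes all $M$ resonances.
\item[(iii)] Suppose that $\beta\ne0$ and that $\omega$ is non-circular. Fix $\kappa$ and $\tau$. Then all the $B_l$ are invertible for an open dense set of $\varepsilon$ in the space $e^{-\alpha|s|}L^\infty(\R;\R)$. For a residual set of $\varepsilon$ this holds at all thresholds simultaneously.
\end{enumerate}
\end{theorem}

In terms of the energy $z=E+k^N$, the index $(j,r)$ thus generically produces $m_{j,r}$ resonances with $|z-E|\asymp\delta^{n_j/(n_j-1-2r)}$. The next result shows that all these exponents occur.

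\begin{theorem}\label{T3}
Let $\beta\neq0$. Let $n_0\ge0$ be even and let $n_1,\dots,n_g\ge2$ be integers, with $g\geq0$ and $n_0+g>0$. There exist a smooth, simply connected, non-circular cross section $\omega$, an energy $E$ and momenta $0<p_1<\dots<p_g$ such that the critical channels at $E$ are exactly the following:
\begin{itemize}
\item one channel of order $n_0$ at $p=0$, if $n_0>0$;
\item one channel of order $n_i$ at each of the points $\pm p_i$.
\end{itemize}
At each of these momenta, $E$ is a simple eigenvalue of $\gh(p)$.
\end{theorem}

The parity of $n_0$ and the pairing of $\pm p_i$ are forced by complex conjugation. So every list of orders at distinct momenta that is allowed by this symmetry is realized.

We return to the bottom of the spectrum, and assume that $\partial\omega$ is $C^2$. By \cite{BKRS}, the lowest eigenvalue of $\gh(p)$ attains its minimum $\cE_1$ only at $p=0$. It is simple there and equals $\cE_1+m_\beta p^2+O(p^3)$ with $m_\beta>0$. Hence $N=2$ and $M=1$. Let $\psi>0$ be the normalized ground state of $\gh(0)$. By elliptic regularity, $\chi=\pf\psi\in H^1(\omega)$. Set
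\[
a_p[f]=\|\nabla f\|^2+\|D_pf\|^2-\cE_1\|f\|^2,\qquad
\Lambda(p)=a_0[\chi]-\min_{f\in\chi+H^1_0(\omega)}a_p[f]\quad(p\ne0).
\]
We write $\hat\xi$ for the unitary Fourier transform of $\xi$.

\begin{theorem}\label{T4}
Let $\omega$ be non-circular with $C^2$ boundary. Assume $\beta\ne0$, $\kappa=0$ and $\int\xi=0$. Then the resonance near $\cE_1$ is purely imaginary and
\[
k(\delta)=i\mu_2\delta^2+O(\delta^3),\qquad\mu_2=\frac1{2\sqrt{m_\beta}}\int_\R\Lambda(p)\,\frac{|\hat\xi(p)|^2}{p^2}\,dp .
\]
The function $\Lambda$ extends continuously to $\R$, and
\[
\Lambda(0)=4\beta^2\|\chi\|^4/m_\beta>0,\qquad\lim_{|p|\to\infty}\Lambda(p)=-\infty .
\]
If $\xi\ne0$ and $\xi(s)$ is replaced by $\xi(s/\ell)$, then $\mu_2>0$ for all large $\ell$ and $\mu_2<0$ for all small $\ell>0$. For small $\delta>0$, the operator $H_\delta$ has an eigenvalue below $\cE_1$ in the first case, and no spectrum below $\cE_1$ in the second.
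\end{theorem}

\section{Continuation of the resolvents and proof of Theorem \ref{T1}}\label{S4}

We first show that the constants $\gamma_\nu$ are well defined and non-zero.

\begin{lemma}\label{Lhankel}
For $n\ge2$, $\sigma=\pm1$ and $r\le\lfloor n/2\rfloor$ we have $\Delta_r\ne0$.
\end{lemma}

\begin{proof}
Let $0<\arg w<\pi/n$. The zeros of $\sigma x^n-w^n$ in the upper half-plane are the points $\zeta w$, $\zeta\in\cZ$. The residue theorem gives
\[
\frac1{2\pi}\int_\R\frac{x^l\,dx}{\sigma x^n-w^n}=I_l\,w^{l+1-n},\qquad0\le l\le n-2 .
\]
Take $w=e^{i\pi/(2n)}$. If $a,b<r$, then $a+b\le n-2$. So the symmetric matrix $(I_{a+b}w^{a+b+1-n})_{a,b<r}$ has imaginary part $\big(\frac1{2\pi}\int_\R x^{a+b}(x^{2n}+1)^{-1}dx\big)_{a,b<r}$, which is positive definite. The matrix is therefore invertible, and its determinant is $\Delta_r$ times a power of $w$.
\end{proof}

For $k$ in the sector, let $G_\delta(k)=\eta P_\delta(E+k^N)^{-1}\eta:\cV^*\to\cV$. Put
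\[
S_0(k)=\diag\big(k^{m_\nu}/\gamma_\nu\big)_{\nu\in\cI}.
\]

\begin{proposition}\label{Pfree}
There are operator-valued functions $F(k):\cV^*\to\cV$, $U(k):\C^{\cI}\to\cV$ and $V(k):\cV^*\to\C^\cI$, holomorphic near $k=0$, such that
\[
G_0(k)=F(k)+U(k)S_0(k)^{-1}V(k).
\]
The columns of $U(0)$ are the functions $\eta u_\nu$, and $V(0)=U(0)^*$. Moreover, $U(k)$ is injective and $V(k)$ is surjective for small $k$.
\end{proposition}

\begin{proof}
For a small $x_0>0$, let $\Pi$ be the orthogonal projection whose fiber at $p$ is the sum of the $|\Psi_j(p)\rangle\langle\Psi_j(p)|$ over the channels $j$ with $p\in p_j([-x_0,x_0])$. It commutes with $H_0$. Once these pieces are removed, the branches stay at a positive distance from $E$. Since $\cV$ is the form domain of $H_0$, the operator $(H_0-z)^{-1}(1-\Pi):\cV^*\to\cV$ is holomorphic near $z=E$.

It remains to study the contribution of one channel. Drop the index $j$ and put $w=k^{N/n}$, so that $0<\arg w<\pi/n$. By \eqref{ujr} this contribution is
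\[
\frac1{2\pi}\int_{-x_0}^{x_0}\frac{f(x)\,dx}{\sigma x^n-w^n},\qquad f(x)=\sum_{a,b\ge0}x^{a+b}\,|\eta u_a\rangle\langle\eta u_b| .
\]
Thanks to the weight, $f$ is holomorphic near the disc $|x|\le x_0$, with values in the bounded operators from $\cV^*$ to $\cV$, provided $x_0$ is small. Deform the segment into the upper half-circle. The integral over the half-circle is holomorphic for $|w|<x_0$, and the residues give
\[
\frac in\,w^{1-n}\sum_{\zeta\in\cZ}\zeta f(\zeta w).
\]
This is holomorphic if $n=1$. For $n\ge2$ it equals, up to a holomorphic function,
\begin{equation}\label{sing}
\sum_{a,b=0}^{n-2}I_{a+b}\,w^{a+b+1-n}\,|\eta u_a\rangle\langle\eta u_b| .
\end{equation}

Let $d=\lfloor n/2\rfloor$. By Lemma \ref{Lhankel} we can perform $d$ steps of Gaussian elimination on the symmetric matrix $(I_{a+b})_{a,b\le n-2}$. This gives
\[
I_{a+b}=\sum_{r<d}\gamma_r\,\ell_{ra}\ell_{rb}+I'_{ab},
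\]
where $\ell_{ra}=0$ for $a<r$, $\ell_{rr}=1$, and $I'_{ab}=0$ unless $a,b\ge d$. The part $I'$ contributes a holomorphic term to \eqref{sing}, because $2d+1-n\ge0$. What is left is
\[
\sum_{r<d}\gamma_r\,w^{2r+1-n}\Big(\sum_{a\ge r}\ell_{ra}w^{a-r}|\eta u_a\rangle\Big)\Big(\sum_{b\ge r}\ell_{rb}w^{b-r}\langle\eta u_b|\Big).
\]
Since $w^{2r+1-n}=k^{-m_{j,r}}$, the two brackets define the column $(j,r)$ of $U(k)$ and the row $(j,r)$ of $V(k)$. At $k=0$ they reduce to $|\eta u_r\rangle$ and $\langle\eta u_r|$.

Finally, the $\psi_j$ attached to one momentum are orthonormal. By \eqref{lead}, the $u_\nu$ are linearly independent, which gives the last assertion.
\end{proof}

The following fact belongs to the theory of Gohberg and Sigal \cite{GS}.

\begin{lemma}\label{Lmult}
Let $R=F+US^{-1}V$, where $F,U,V$ and the $d\times d$ matrix $S$ are holomorphic near $k_0$ and $\det S\not\equiv0$. If $U(k_0)$ is injective and $V(k_0)$ is surjective, the multiplicity of $R$ at $k_0$ is the order of the zero of $\det S$ at $k_0$.
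\end{lemma}

\begin{proof}
Let $\mathcal O$ be the ring of holomorphic germs at $k_0$. The function $V$ has a holomorphic right inverse and $U$ has a holomorphic left inverse. Hence $g=Vf$ runs over $\mathcal O^d$, and $US^{-1}g$ is holomorphic if and only if $g\in S\mathcal O^d$. So the space of principal parts is isomorphic to $\mathcal O^d/S\mathcal O^d$. By the Smith normal form, its dimension is the order of $\det S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{decay}, the operator
\[
\cW=\eta^{-1}\big(P_\delta(E+k^N)-P_0(E+k^N)\big)\eta^{-1}:\cV\to\cV^*
\]
is bounded, is holomorphic in $(\delta,k)$ for small complex $\delta$, and is $O(\delta)$. Fix $\cD$ so that Proposition \ref{Pfree} holds near $\overline{\cD}$. For small $\delta$ the operators $1+F\cW$ and $1+\cW F$ are invertible on $\overline\cD$. Define
\begin{equation}\label{Sdelta}
S_\delta(k)=S_0(k)+V\cW(1+F\cW)^{-1}U .
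\end{equation}
Its determinant is holomorphic in $(\delta,k)$ and equals $k^M/\prod_\nu\gamma_\nu$ at $\delta=0$. By Rouch\'e's theorem it has exactly $M$ zeros in $\cD$ for small $\delta$. By the Weierstrass and Puiseux theorems, these zeros are convergent Puiseux series vanishing at $\delta=0$.

Now let $\delta$ be real, let $k$ be in the sector, and let $u=G_\delta(k)\phi$ with $\phi\in\cV^*$. The resolvent identity reads $u=G_0(\phi-\cW u)$, that is,
\[
u=F(\phi-\cW u)+Uc,\qquad S_0c=V(\phi-\cW u).
\]
The first equation gives $u=(1+F\cW)^{-1}(F\phi+Uc)$. The second then becomes $S_\delta c=V(1+\cW F)^{-1}\phi$. Therefore
\begin{equation}\label{Gdelta}
G_\delta=(1+F\cW)^{-1}F+(1+F\cW)^{-1}U\,S_\delta^{-1}\,V(1+\cW F)^{-1}.
\end{equation}
This extends $R_\delta=h_\delta^{1/2}G_\delta h_\delta^{1/2}$ meromorphically to $\cD$. The factor $h_\delta^{1/2}(1+F\cW)^{-1}U$ is injective. The factor $V(1+\cW F)^{-1}h_\delta^{1/2}$ maps $L^2$ onto $\C^\cI$, because $L^2$ is dense in $\cV^*$. By Lemma \ref{Lmult}, the resonances are the zeros of $\det S_\delta$, with the same multiplicities.
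\end{proof}

\section{Proof of Theorem \ref{T2} (asymptotics)}\label{S5}

We begin with the positivity property behind part (iii).

\begin{lemma}\label{Lpos}
Let $\omega$ be non-circular.
\begin{enumerate}
\item[(a)] If $f$ is an eigenfunction of $\gh(p)$ and $\beta\ne0$, then $D_pf\ne0$.
\item[(b)] If $\beta\ne0$, $\kappa=0$ and $\xi(s)=e^{-s^2/\ell^2}$ with $\ell$ large, then $\beta B$ is positive definite.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $D_pf=0$, and extend $f$ by zero to an element of $H^1(\R^2)$. Then $\pf f=(ip/\beta)f$, so $|f|$ is radial. Also, $f$ is real analytic in the connected set $\omega$, so $f\ne0$ almost everywhere in $\omega$. Thus $\omega$ coincides up to a null set with the invariant set $\{|f|>0\}$, a contradiction.

(b) Substitute $s=\ell y$ in \eqref{b} and use \eqref{lead}. If $p_i\neq p_j$, then $\ell^{-1-r-r'}b(u_{i,r},u_{j,r'})\to0$ as $\ell\to\infty$, by the Riemann--Lebesgue lemma. If $p_i=p_j=p$, the limit is
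\[
\overline{c_{i,r}}\,c_{j,r'}\;b_{ij}\int_\R y^{r+r'}e^{-y^2}dy,\qquad
b_{ij}=-\langle\pf\psi_i|D_p\psi_j\rangle-\langle D_p\psi_i|\pf\psi_j\rangle .
\]
Since $\beta\pf=ip-D_p$, we have
\[
\beta\,b_{ij}=2\langle D_p\psi_i|D_p\psi_j\rangle-p\,\langle\psi_i|\gh'(p)\psi_j\rangle .
\]
By the Feynman--Hellmann formula, $\langle\psi_i|\gh'(p)\psi_j\rangle$ equals $\lambda_j'(p)$ if $i=j$ and $0$ otherwise. It vanishes in both cases, because the channels are critical.

So the rescaled matrix $\beta B$ converges to a block diagonal matrix with one block for each momentum. That block is twice the Gram matrix of the functions $c_{j,r}\,y^re^{-y^2/2}D_p\psi_j$ in $L^2(\R\times\omega)$. These functions are linearly independent by (a). Hence the limit is positive definite, and so is $\beta B$ for large $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{Sdelta} and Proposition \ref{Pfree},
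\begin{equation}\label{Sexp}
S_\delta(k)=S_0(k)+\delta B+O(\delta|k|+\delta^2).
\end{equation}
Put $m=m^{(l)}$ and $k=\delta^{1/m}y$. Divide the row $\nu$ by $\delta$ if $m_\nu\ge m$, and by $k^{m_\nu}$ if $m_\nu<m$. As $\delta\to0$, the matrix converges, locally uniformly in $y\ne0$, to
\[
\begin{pmatrix}B_l+\diag(0,\,y^m\Gamma_l^{-1})&*\\0&\diag(\gamma_\nu^{-1})_{m_\nu<m}\end{pmatrix}.
\]
Let $M'=\sum_{m_\nu<m}m_\nu$, and set $\det B_0=1$. It follows that $\det S_\delta(\delta^{1/m}y)$, divided by a suitable power of $\delta$, converges to a non-zero constant times
\[
y^{M'}\,\det B_{l-1}\,\det\big(y^m+\Gamma_lC_l\big).
\]
By the maximum principle, the convergence is locally uniform on all of $\C$. For $l=1$ this polynomial has degree $M$. Part (i) now follows from Hurwitz's theorem.

The polynomial has $m|\cI_l|$ non-zero roots if and only if $C_l$ is invertible. Since $\det B_l=\det B_{l-1}\det C_l$, induction on $l$ gives (ii).

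For (iii), note that $B$ depends affinely and continuously on $\varepsilon$. Let $\xi_0$ be the Gaussian of Lemma \ref{Lpos}(b). For $\varepsilon=T\xi_0$ with $T$ large, $\beta B$ is positive definite, so all the $B_l$ are invertible. Hence $\prod_l\det B_l$ is a non-zero continuous polynomial in $\varepsilon$, and its zero set is closed with empty interior. There are countably many thresholds, so the last assertion follows.
\end{proof}

\section{Proof of Theorem \ref{T3} (thresholds of any order)}\label{S6}

Dilating $\omega$ by a factor $c>0$ and replacing $\beta$ by $\beta/c$ preserves the orders of the channels. So it suffices to construct examples with $|\beta|$ small and $\beta$ of either sign. Put $d=n_0/2+n_1+\dots+n_g$. We start from the square $\omega_0=(0,\pi)^2$ and use the next lemma, which is proved in the Appendix.

\begin{lemma}\label{Lsquare}
The Dirichlet Laplacian in $\omega_0$ has an eigenvalue $E$ of multiplicity $2d$, with a real orthonormal eigenbasis $\phi_1,\dots,\phi_{2d}$, such that:
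\begin{enumerate}
\item[(a)] the matrix $L_0=(\langle\phi_a|i\pf\phi_b\rangle)_{a,b}$ is invertible;
\item[(b)] the functions $(\partial_3\phi_a\,\partial_3\phi_b)(t_2,0)$, $a\le b$, are linearly independent on $(0,\pi)$.
\end{enumerate}
\end{lemma}

By (b) we can choose a finite-dimensional space of real functions $\rho\in C_0^\infty(0,\pi)$ on which
\begin{equation}\label{had}
\rho\mapsto\Big(\int_0^\pi\rho(t_2)\,(\partial_3\phi_a\,\partial_3\phi_b)(t_2,0)\,dt_2\Big)_{a,b}
\end{equation}
is an isomorphism onto the real symmetric matrices. For small $\rho$, the map $\Phi_\rho(t)=(t_2,\,t_3+\rho(t_2)(1-t_3/\pi))$ is a diffeomorphism of the plane.

\smallskip
\emph{Step 1: an effective matrix.}
Let $\omega'\subset\omega_0$ be a domain. Pull back the form of $\gh(p)-E$ on the cross section $\Phi_\rho(\omega')$ to a form $\ga$ on $H^1_0(\omega')$. It is a holomorphic function of $(p^2,p\beta,\beta^2,\rho)$. Consider the Grushin problem (see \cite{SZ})
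\begin{equation}\label{grushin}
\ga f-\sum_aw_a\phi_a=\phi\ \text{ in }H^{-1}(\omega'),\qquad\langle\phi_a|f\rangle=v_a\quad(1\le a\le2d),
\end{equation}
with unknowns $f\in H^1_0(\omega')$ and $w\in\C^{2d}$. For $\omega'=\omega_0$ it is well posed at $(p,\beta,\rho)=0$, and hence nearby.

Whenever \eqref{grushin} is well posed, write its solution as $f=X\phi+X_+v$, $w=\cM v-X_-\phi$. Then $X_+$ is injective, $X_-$ is surjective, and $\ga^{-1}=X+X_+\cM^{-1}X_-$. For real parameters the matrix $\cM$ is Hermitian and $\cM(-p)=\cM(p)^T$. Moreover, $X_+$ maps $\ker\cM$ onto $\ker\ga$, and for the derivative in any parameter we have
\begin{equation}\label{der}
\langle v|(\partial\cM)v\rangle=(\partial\ga)(X_+v,X_+v).
\end{equation}
Apply Lemma \ref{Lmult}, in the variable $p$, to the above formula for $\ga^{-1}$ and to the expansion of $(\gh(p)-E)^{-1}$ in eigenvalue branches. It shows that the order of a real zero of $\det\cM$ is the sum of the orders of the channels at that momentum.

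We can write
\begin{equation}\label{Mexp}
\cM=A(\beta,\rho)+p\beta\,L(\beta,\rho)+p^2K(p,\beta,\rho)
\end{equation}
with holomorphic $A,L,K$. For real arguments, $A$ is real symmetric and $L$ is imaginary antisymmetric. Recall that $\gh(p)=-\Delta+p^2+2ip\beta\pf-\beta^2\pf^2$. For $\omega'=\omega_0$ and zero parameters we therefore have $A=0$, $L=2L_0$ and $K=1$. By Hadamard's formula, $\partial_\rho A$ is the isomorphism \eqref{had}.

\smallskip
\emph{Step 2: rounding the corners.}
Let $\omega'$ run through an increasing sequence of smooth convex domains exhausting $\omega_0$. The spaces $H^1_0(\omega')$ increase and their union is dense in $H^1_0(\omega_0)$. So \eqref{grushin} on $\omega'$ is a Galerkin approximation of the problem on $\omega_0$. At zero parameters, the latter is an invertible compact perturbation of a coercive problem. The approximations of such a problem are eventually invertible, with uniformly bounded inverses that converge strongly \cite[Chapter 13]{Kress}. By a Neumann series, the same is true on a fixed complex neighborhood of zero parameters. By Vitali's theorem, the matrices $\cM$ converge there locally uniformly, with all derivatives.

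We can thus fix a smooth $\omega'$ and, by the inverse function theorem, a small real $\rho_0$, such that at $(p,\beta,\rho)=(0,0,\rho_0)$
\[
A=0,\qquad\partial_\rho A\text{ is invertible},\qquad L=:L_*\text{ is invertible},\qquad K=:K_*>0 .
\]
By the implicit function theorem, we may use $(\beta,A)$ as parameters in place of $(\beta,\rho)$.

\smallskip
\emph{Step 3: prescribing the zeros.}
Put $p=\beta rx$ and $A=\beta^2rA'$, where $r>0$ is a second small parameter. Then
\[
(\beta^2r)^{-1}\cM=A'+xL+rx^2K
\]
is holomorphic in $(x,A',\beta,r)$, and equals $A'+xL_*$ at $\beta=r=0$. After a fixed real congruence we may assume that $L_*=i\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, with $d\times d$ blocks.

Let $J$ be the $d\times d$ upper shift, and let $\Sigma$ be the matrix with ones on the antidiagonal and zeros elsewhere. For $c\in\R^d$ set
\[
T(c)=J+\sum_{a=0}^{d-1}c_a(J^T)^a,\qquad A'=\diag\big(\Sigma,\,\Sigma T(c)\big).
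\]
Since $T(c)$ is a Toeplitz matrix, $A'$ is symmetric. With $y=x^2$ we find
\[
(-1)^d\det(A'+xL_*)=\det\big(y-T(c)\big)=y^d-\sum_{a=0}^{d-1}(d-a)\,c_a\,y^{d-1-a}+O(|c|^2).
\]

For all values of the parameters, $\det\cM$ is even in $x$. By the Weierstrass preparation theorem, near $(x,c,\beta,r)=0$ the determinant of $(\beta^2r)^{-1}\cM$ is a non-vanishing function times a monic polynomial of degree $d$ in $y$. The coefficients of this polynomial are real analytic functions of $(c,\beta,r)$, with real values. By the last display, their differential in $c$ is invertible at the origin.

Fix small numbers $0<y_1<\dots<y_g$. For all small $\beta$ and $r$, the implicit function theorem gives a small real $c$ for which the polynomial is
\[
y^{n_0/2}\prod_{i=1}^g(y-y_i)^{n_i}.
\]
At $(x,c,\beta,r)=0$ the rescaled matrix is $\diag(\Sigma,\Sigma J)$, of rank $2d-1$. So its kernel has dimension at most one at nearby points. By Step 1, the cross section $\Phi_\rho(\omega')$ has exactly one channel of order $n_i$ at $p=\pm\beta r\sqrt{y_i}$. If $n_0>0$, it also has exactly one channel of order $n_0$ at $p=0$.

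\smallskip
\emph{Step 4: there is no other critical channel.}
A critical channel with momentum $p$ and normalized eigenfunction $f$ satisfies
\[
0=\langle f|\gh'(p)f\rangle=2p+2\beta\langle f|i\pf f\rangle .
\]
Since $\|\nabla f\|^2\le E$, the ratio $\zeta=p/\beta$ is bounded. As $(\beta,r)\to0$, formula \eqref{Mexp} gives
\[
\beta^{-2}\cM(\beta\zeta)\to\zeta(L_*+\zeta K_*)
\]
locally uniformly in $\zeta\in\C$. The determinant of the limit has a zero of order exactly $2d$ at $\zeta=0$. So, in a fixed small disc $|\zeta|<\zeta_0$, the only zeros of $\det\cM(\beta\zeta)$ are the $2d$ zeros constructed in Step 3.

Suppose that another critical channel exists along a sequence $(\beta,r)\to0$. Using \eqref{der} and passing to a subsequence, we get a real $\zeta\ne0$ and a unit vector $v$ with
\[
(L_*+\zeta K_*)v=0,\qquad\langle v|(L_*+2\zeta K_*)v\rangle=0 .
\]
Then $\langle v|K_*v\rangle=0$, a contradiction. Finally, $\Phi_\rho(\omega')$ is smooth and simply connected, and it is non-circular because it is close to $\omega_0$. \qed

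\section{Proof of Theorem \ref{T4} (twist of mean zero)}\label{S7}

Here $N=2$, $\gamma_\nu=i/2$, and $U(k)=m_\beta^{-1/4}|\eta\psi\rangle$ and $V=U^*$ do not depend on $k$. Formula \eqref{Gdelta} gives the true resolvent at the points of the upper half of $\cD$ where $k^2$ is not real. Hence $R_\delta(-\bar k)=R_\delta(k)^*$, and the unique pole is purely imaginary.

By Stone's formula, $H_\delta$ has an eigenvalue just below $\cE_1$ if $\im k(\delta)>0$. If $\im k(\delta)<0$, it has no spectrum in a fixed interval to the left of $\cE_1$. Since $H_\delta\ge(1-C\delta)\cE_1$, it then has no spectrum below $\cE_1$ at all.

\smallskip
\emph{The second order term.}
As $\kappa=0$, we have $\cW=\delta\cW_1+\delta^2\cW_2$, with
\[
\langle\eta\psi|\cW_1\eta\psi\rangle=2\beta\|\chi\|^2\int\xi=0,\qquad\langle\eta\psi|\cW_2\eta\psi\rangle=\|\xi\|^2\|\chi\|^2 .
\]
Put $\phi=\cW_1\eta\psi$. Then \eqref{Sdelta} reads
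\[
S_\delta(k)=-2ik+m_\beta^{-1/2}\delta^2\big(\|\xi\|^2\|\chi\|^2-\langle\phi|F(k)\phi\rangle\big)+O(\delta^3).
\]
So $k(\delta)=i\mu_2\delta^2+O(\delta^3)$, where $2\sqrt{m_\beta}\,\mu_2=\langle\phi|F(0)\phi\rangle-\|\xi\|^2\|\chi\|^2$.

Define $f_p\in H^{-1}(\omega)$ by $\langle v|f_p\rangle=\langle(ip-2\beta\pf)v|\chi\rangle$. By \eqref{b}, the Fourier transform of $\eta\phi$ is $-\hat\xi(p)f_p$. Since $V\phi=0$, we have $\langle\phi|F(iy)\phi\rangle=\langle\phi|G_0(iy)\phi\rangle$ for small $y>0$. Letting $y\downarrow0$, monotone convergence gives
\begin{equation}\label{mu2}
2\sqrt{m_\beta}\,\mu_2=\int_\R|\hat\xi(p)|^2\Big(\langle f_p|(\gh(p)-\cE_1)^{-1}f_p\rangle-\|\chi\|^2\Big)dp .
\end{equation}

The vector field $\pf$ commutes with $\Delta$, so $\chi$ solves the same differential equation as $\psi$. That is, $a_0(v,\chi)=0$ for $v\in H^1_0(\omega)$. Integrating by parts, and using that $\chi$ is real, we obtain
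\[
a_p(v,\chi)=p^2\langle v|\chi\rangle-2ip\beta\langle\pf v|\chi\rangle=ip\,\langle v|f_p\rangle,\qquad a_p[\chi]=a_0[\chi]+p^2\|\chi\|^2 .
\]
For $p\ne0$ the form $a_p$ is coercive on $H^1_0(\omega)$. Minimizing $a_p[\chi+v]$ over $v$ gives
\begin{equation}\label{Lam}
\Lambda(p)=p^2\langle f_p|(\gh(p)-\cE_1)^{-1}f_p\rangle-p^2\|\chi\|^2 .
\end{equation}
With \eqref{mu2}, this proves the formula for $\mu_2$.

\smallskip
\emph{The limits of $\Lambda$.}
As $p\to0$, we have $p^2(\gh(p)-\cE_1)^{-1}\to m_\beta^{-1}|\psi\rangle\langle\psi|$, and $\langle\psi|f_0\rangle=-2\beta\|\chi\|^2$. So $\Lambda$ extends continuously, with the stated value at $0$. This value is positive because $\chi\ne0$, by Lemma \ref{Lpos}(a).

For large $|p|$ we have $a_p[f]\ge c(\|\nabla f\|^2+p^2\|f\|^2)$ on $H^1(\omega)$, with $c>0$. Suppose that $\Lambda$ is bounded below along a sequence $|p|\to\infty$. The corresponding minimizers are then bounded in $H^1$ and tend to $0$ in $L^2$, so they tend weakly to $0$ in $H^1$. The set $\chi+H^1_0(\omega)$ is weakly closed, hence $\chi\in H^1_0(\omega)$. Then $\chi$ is a ground state of $\gh(0)$. It is also orthogonal to $\psi$, so $\chi=0$, a contradiction. Thus $\Lambda(p)\to-\infty$.

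\smallskip
\emph{The sign.}
For the profile $\xi(s/\ell)$ we have
\[
2\sqrt{m_\beta}\,\ell^{-3}\mu_2=\int_\R\Lambda(p/\ell)\,\frac{|\hat\xi(p)|^2}{p^2}\,dp .
\]
The function $\Lambda$ is bounded above, and $\Lambda(p)\ge-p^2\|\chi\|^2$ by \eqref{Lam}. Also, $(1+p^{-2})|\hat\xi|^2$ is integrable because $\hat\xi(0)=0$. As $\ell\to\infty$, the integral tends to $\Lambda(0)\int|\hat\xi|^2p^{-2}\,dp>0$ by dominated convergence. As $\ell\to0$, it tends to $-\infty$ by Fatou's lemma. \qed

\section{Discussion}\label{S8}

\subsection{The bottom of the spectrum}
At $E=\cE_1$, with $\partial\omega$ of class $C^2$, the pole is analytic in $\delta$. By \eqref{Sexp} it equals $-\frac i2m_\beta^{-1/2}b(\psi,\psi)\delta+O(\delta^2)$. Testing the equation of $\psi$ against $\vartheta\psi$ gives
\[
b(\psi,\psi)=2\beta\|\chi\|^2\int_\R\xi+2\beta^2\int_{\R\times\omega}\kappa\vartheta\big(\chi^2+\tfrac14\psi^2\big).
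\]
This is the formula of \cite[Theorem 1]{BMPP}, now without smoothness of $\kappa,\tau,\varepsilon$.

For $\kappa=\tau=0$, the sufficient condition of \cite{EK} for a bound state is $\int(\dot\theta_\delta^2-\beta^2)\le0$. In Theorem \ref{T4} this integral equals $\delta^2\|\varepsilon\|^2>0$. So the condition is not necessary in any non-circular periodically twisted tube, even for arbitrarily weak deformations.

\subsection{Quadratic thresholds}
Suppose that all critical channels have order $2$. Then $N=2$, and $M$ is the number of critical channels. We have $u_{j,0}=|c_j|^{-1/4}e^{ip_js}\psi_j$, with $\gamma_{j,0}=i/2$ at a minimum and $\gamma_{j,0}=-1/2$ at a maximum. With no genericity assumption, the resonances are $-\delta\mu+o(\delta)$, where $\mu$ runs over the eigenvalues of $\Gamma_1B$. This makes \cite[Remark 3]{BMPP} exact. Note that the count must include the maxima, and both $p_j$ and $-p_j$.

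If $\beta=0$, then $B=0$, because $\vartheta$ is harmonic in $t$. By \eqref{Sexp} all resonances are $O(\delta^2)$. Their number is the multiplicity of $E$ as an eigenvalue of $-\Delta_\omega$, in agreement with \cite{BZZ}.

\subsection{Degenerate thresholds}
By Theorem \ref{T3}, for every even $n$ there is a tube with a threshold whose only critical channel has order $n$. This threshold is a simple eigenvalue of $\gh(0)$, yet it produces $n^2/4$ resonances on $n$ sheets. For $n=4$ and generic $\varepsilon$, three of them have $|z-E|\asymp\delta^{4/3}$ and one has $|z-E|\asymp\delta^4$. A pair of critical channels of order $3$ produces four resonances, generically with $|z-E|\asymp\delta^{3/2}$.

When some $B_l$ is singular, the count of Theorem \ref{T1} still holds, and all resonances are determined by the matrix \eqref{Sdelta}. The leading terms that Theorem \ref{T2}(i) does not provide may then involve higher orders of the deformation. We have computed them only in the situation of Theorem \ref{T4}.

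\appendix
\section{Proof of Lemma \ref{Lsquare}}

The normalized eigenfunctions of the square are $\phi_{a,b}=\frac2\pi\sin(at_2)\sin(bt_3)$, with eigenvalues $a^2+b^2$. Let $q\equiv1\pmod4$ be prime. Write $q=x^2+y^2$ with $x>0$ odd and $y>0$ even, and let $\theta=\arg(x+iy)\in(0,\pi/2)$. Different primes give different angles, so we may exclude finitely many values of $\theta$.

Take $E=q^{2d-1}$. By unique factorization in $\mathbb Z[i]$, the positive solutions of $a^2+b^2=E$ are the $2d$ pairs $(a_j,b_j)$ and $(b_j,a_j)$, where
\[
a_j=\sqrt E\,|\cos j\theta|,\qquad b_j=\sqrt E\,|\sin j\theta|,\qquad j=1,3,\dots,2d-1 .
\]
The $a_j$ are odd and the $b_j$ are even.

\smallskip
(b) The functions $\cos j\theta$ and $\sin j\theta$ are analytic and linearly independent. So, excluding finitely many $\theta$, we may assume that the $2d$ numbers $a_j,b_j$ satisfy no non-trivial linear relation with integer coefficients of modulus at most $3$.

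Up to non-zero factors, the products in (b) are the functions
\[
\cos\big((a-a')t_2\big)-\cos\big((a+a')t_2\big),
\]
where $\{a,a'\}$ runs over the unordered pairs, with repetition, of these numbers. The frequency $a+a'$ occurs in only one of the products. They are therefore linearly independent.

\smallskip
(a) Let $e_a(x)=\sqrt{2/\pi}\,\sin ax$ on $(0,\pi)$. If $a+a'$ is even, then $\langle e_{a'}|e_a'\rangle=0$. If $a+a'$ is odd, then
\[
\langle e_{a'}|e_a'\rangle=\frac{4aa'}{\pi(a'^2-a^2)},\qquad\langle e_{a'}|xe_a\rangle=-\frac{8aa'}{\pi(a'^2-a^2)^2}.
\]
Let $a^2+b^2=a'^2+b'^2=E$, so that $a+a'$ and $b+b'$ have the same parity. Then $\langle\phi_{a',b'}|\pf\phi_{a,b}\rangle$ vanishes if $a+a'$ is even, and equals
\[
-\frac{64\,aa'bb'}{\pi^2(a'^2-a^2)^3}
\]
if $a+a'$ is odd. So $L_0$ is block off-diagonal with respect to the two families $\phi_{a_j,b_j}$ and $\phi_{b_j,a_j}$. Since $a_j^2-b_l^2=\frac E2(\cos2j\theta+\cos2l\theta)$, it is invertible if and only if
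\[
\det\big((\cos2j\theta+\cos2l\theta)^{-3}\big)_{j,l=1,3,\dots,2d-1}\ne0 .
\]
This determinant is a rational function of $e^{i\theta}$. For small $\theta>0$ the numbers $\cos2j\theta$ are positive and distinct. The matrix is then the Gram matrix of the independent functions $2^{-1/2}\,x\,e^{-x\cos2j\theta}$ in $L^2(0,\infty)$, so the determinant is not identically zero. It therefore vanishes for only finitely many $\theta\in(0,\pi/2)$, which we exclude. \qed

\end{document}
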